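\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Total collapse with indirect signal production]
{Total collapse and the rate of infinite-time blow-up in a Keller--Segel system with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the unbounded solutions of the parabolic--elliptic--ODE chemotaxis system of Tao and Winkler on closed surfaces and in bounded planar domains, for arbitrary initial data.
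On a closed surface, every solution either converges to a steady state or gathers its entire mass $M$ at finitely many points along a set of times of density one.
In the second case the growth is exponential if $M\notin8\pi\N$, and the exponent never exceeds a number $\gamma(M)$ determined by an ordinary differential equation.
For $8\pi<M<16\pi$, every unbounded solution converges exponentially fast to a single Dirac mass of weight $M$.
The exponent $\gamma(M)$ and an associated self-similar profile are attained by every unbounded solution with $M$ slightly above $8\pi$, without symmetry, and by every unbounded radial solution in a disk for all $M>8\pi$.
\end{abstract}
\maketitle

\section{Introduction}

On a closed connected Riemannian surface $(\Sigma,g)$ with area measure $\mu_g$ and distance $d$, we study the large-time behavior of
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t u=\Delta_g u-\Div_g(u\nabla_g v),\\
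0=\Delta_g v-\overline w+w,\qquad \int_\Sigma v\dd\mu_g=0,\\
\partial_t w=u-w,
\end{cases}
\end{equation}
where $\overline w$ is the mean of $w$.
The initial data $u_0\in C(\Sigma)$ and $w_0\in C^1(\Sigma)$ are nonnegative, and the mass $M:=\int_\Sigma u\dd\mu_g>0$ is conserved.
By the \emph{planar problem} we mean the same equations in a smooth bounded domain $\Omega\subset\R^2$ with homogeneous Neumann conditions.
In both settings the classical solution is global \cite{TW,LL}, but it may be unbounded.
We ask how much mass an unbounded solution concentrates, how fast, and in what shape.

\subsection{Direct signal production}
Replacing $w$ by $u$ in the second equation gives the model of J\"ager and Luckhaus \cite{JL}.
In parabolic--elliptic systems of this kind, blow-up creates finitely many Dirac masses \cite{SS} with quantized weights \cite{Suzuki}.
Herrero and Vel\'azquez \cite{HV} and Rapha\"el and Schweyer \cite{RS} obtained blow-up rates, and Buseghin and Collot \cite{BC} classified the radial dynamics in the plane.
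The profile in these works is the steady state
\[
 U_*(y):=\frac{8}{(1+|y|^2)^2},\qquad\int_{\R^2}U_*\dd y=8\pi .
\]
We call the functions $\lambda^{-2}U_*((\cdot-a)/\lambda)$ \emph{bubbles}.

\subsection{Indirect signal production}
Tao and Winkler \cite{TW} derived the planar problem from a model of the mountain pine beetle \cite{STP}.
In a disk, they proved that radial solutions are bounded if $M<8\pi$, and that certain concentrated radial data of any mass $M>8\pi$ lead to at least exponential growth.
Mao and Li \cite{ML} obtained $u(t)\rightharpoonup M\delta_0$ for a class of concentrated radial data with $M\ge32\pi$.
For the variant with a parabolic signal equation, Lauren\c cot \cite{Lau} found a Lyapunov functional and unbounded nonradial solutions.
For the same variant, Soga \cite{Soga} showed that an unbounded radial solution tends along a sequence of times to $m\delta_0+f$ with $m\ge8\pi$ and $f\in L^1$.
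He asked whether $m>8\pi$ and whether the energy stays bounded.

Li and Li \cite{LL} recently proved that unbounded solutions of \eqref{eq:system} exist on every closed surface for each $M>8\pi$ and for no $M<8\pi$.
They also found unbounded solutions in every smooth bounded planar domain for each $M>4\pi$.
Their supercritical results are proved by contradiction and give $\limsup_{t\to\infty}\norm{u(t)}_{\infty}=\infty$.
To our knowledge, the behavior of these solutions has not been described, and the exact growth rate has been unknown even under radial symmetry.

\subsection{Main results}
Let $\mathcal D_M$ be the set of measures $\sum_i m_i\delta_{x_i}$ with $m_i\ge4\pi$ and $\sum_im_i=M$, and let $\dist$ be the $1$-Wasserstein distance.
The first theorem says that aggregation leaves no regular part behind.

\begin{theorem}\label{thm:dichotomy}
Every solution of \eqref{eq:system} has exactly one of the following properties.
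\begin{enumerate}
\item[(i)] $u(t)$ and $w(t)$ converge uniformly to a stationary density as $t\to\infty$.
\item[(ii)] $\norm{u(t)}_{\infty}\to\infty$ as $t\to\infty$, and
$\displaystyle\lim_{T\to\infty}\frac1T\int_0^T\dist(u(t),\mathcal D_M)\dd t=0$.
\end{enumerate}
\end{theorem}

The rate in case (ii) is governed by a nonlinear eigenvalue problem.

\begin{proposition}\label{prop:profile}
For each $M>8\pi$ there is exactly one $\gamma=\gamma(M)>0$ for which
\begin{equation}\label{eq:profile}
 -\Delta\log U=W,\qquad W+\frac\gamma2\Div(yW)=U,\qquad \int_{\R^2}U\dd y=M,\qquad U(0)=1
\end{equation}
has a bounded positive radial solution on $\R^2$.
This solution $(U_M,W_M)$ is unique.
The map $\gamma$ is an increasing homeomorphism of $(8\pi,\infty)$ onto $(0,\infty)$, and $\gamma(M)\sim3(M-8\pi)/8\pi$ as $M\searrow8\pi$.
\end{proposition}

We set $\gamma(8\pi):=0$ and also regard $U_M$ as a function of the radius.

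\begin{theorem}\label{thm:rate}
Every unbounded solution of \eqref{eq:system} satisfies
\[
 \limsup_{t\to\infty}\frac{\log\norm{u(t)}_\infty}{t}\le\gamma(M).
\]
If $M\notin8\pi\N$, then also $\norm{u(t)}_\infty\ge e^{ct}$ for some $c>0$ and all large $t$.
\end{theorem}

Below twice the critical mass, the limit exists and consists of one point.

\begin{theorem}\label{thm:point}
Let $8\pi<M<16\pi$.
For every unbounded solution of \eqref{eq:system} there are $x_0\in\Sigma$ and $c,C>0$ such that
\begin{equation}\label{eq:collapse}
 \int_\Sigma d(x,x_0)^3\,u(x,t)\dd\mu_g\le Ce^{-ct}\quad\text{for all }t\ge0.
\end{equation}
In particular, $u(t)\rightharpoonup M\delta_{x_0}$.
\end{theorem}

The next two theorems give the exact rate and profile.
The first concerns the setting of \cite{TW,ML}.
The second needs no symmetry and shows that the upper bound in Theorem~\ref{thm:rate} is attained on every surface.

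\begin{theorem}\label{thm:radial}
Let $\Omega$ be a disk centered at $0$ and let $M>8\pi$.
For every unbounded radial solution of the planar problem there is $\lambda_0>0$ such that, with $\lambda(t):=\lambda_0e^{-\gamma(M)t/2}$,
\[
 \norm{u(t)-\lambda^{-2}U_M(\cdot/\lambda)}_{L^1(\Omega)}
 +\norm{\lambda^2u(t)-U_M(\cdot/\lambda)}_{L^\infty(\Omega)}\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

\begin{theorem}\label{thm:universal}
For every $(\Sigma,g)$ there is $M_1>8\pi$ such that each unbounded solution of \eqref{eq:system} with $8\pi<M<M_1$ satisfies
\[
 \lim_{t\to\infty}\frac{\log\norm{u(t)}_\infty}{t}=\gamma(M).
\]
Moreover, with $\lambda(t):=\norm{u(t)}_\infty^{-1/2}$ and suitable points $a(t)\to x_0$,
\[
 \norm{u(t)-\lambda^{-2}U_M(d(\cdot,a)/\lambda)}_{1}
 +\norm{\lambda^2u(t)-U_M(d(\cdot,a)/\lambda)}_{\infty}\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

The proofs allow Lipschitz conformal factors.
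They therefore apply to the even extension of a planar solution to the double of $\overline\Omega$, which has mass $2M$.
The point $x_0$ is then fixed by the reflection, and we obtain the following.

\begin{corollary}
Theorem~\ref{thm:dichotomy} holds for the planar problem, with weights at least $2\pi$ at boundary points.
If $M\notin4\pi\N$, every unbounded solution grows exponentially, with exponent at most $\gamma(2M)$.
If $4\pi<M<8\pi$, it converges exponentially fast to $M\delta_{x_0}$ with $x_0\in\partial\Omega$.
If in addition $M$ is close to $4\pi$, the exponent equals $\gamma(2M)$.
\end{corollary}

Some questions remain open.
For nonradial solutions with $M\ge16\pi$ we do not prove convergence along all times, and we expect that $4\pi$ can be replaced by $8\pi$ in the definition of $\mathcal D_M$.
We do not know whether one can take $M_1=16\pi$.

The main ideas are as follows.
Theorem~\ref{thm:dichotomy} combines a bound for $\min u$ by the ratio of dissipation to energy with a weak Harnack inequality that does not depend on the size of $\nabla v$.
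Exponential growth holds because concentration with vanishing dissipation forces $M\in8\pi\N$.
For Theorem~\ref{thm:point} we use the local functional $\int(\frac13w^{3/2}-u^{1/2})$, which gives regularity wherever the mass is below $8\pi$.
After collapse, $u$ is close to $Me^v/\int e^v$, and \eqref{eq:system} reduces to a scale-invariant equation for $w$.
In the radial case this equation has a globally attracting travelling front in the variable $\log|x|^2$.
Without symmetry, we classify its ancient solutions near the bubbles.

Sections~\ref{sec:prelim} and~\ref{sec:quant} contain basic estimates and the quantization result.
Theorem~\ref{thm:dichotomy}, Proposition~\ref{prop:profile}, and Theorems~\ref{thm:rate}--\ref{thm:universal} are then proved in this order in Sections~\ref{sec:dichotomy}--\ref{sec:universal}.

\section{Preliminary estimates}\label{sec:prelim}

Throughout, $g$ is a smooth metric multiplied by a positive Lipschitz function.
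The double of $\overline\Omega$ carries such a metric \cite[Section~7]{LL}.
We work in fixed compact parts of finitely many isothermal charts.
There $g=\rho|\mathrm dx|^2$ and $\rho\,\partial_tu=\Div(\nabla u-u\nabla v)$, and we may arrange that $\rho=1$ at a given point.
Balls are coordinate disks when a chart is in use, and geodesic balls otherwise.
We omit the subscript $g$ and the measure $\mu_g$, and write $A:=\mu_g(\Sigma)$, $|F|:=\mu_g(F)$, and $u(F):=\int_Fu$.

After a shift in time, $u>0$ and $\int w\le2M$ for all $t\ge0$.
We often use
\begin{equation}\label{eq:memory}
 w(t)=e^{-(t-s)}w(s)+\int_s^te^{-(t-\tau)}u(\tau)\dd\tau\ge e^{-(t-s)}w(s),\qquad s\le t.
\end{equation}

Write $v=\mathcal Gw$, where $\mathcal G$ is the Green operator.
Its kernel satisfies $G=-\frac1{2\pi}\log d+O(1)$ and $|\nabla_xG|\le C/d$.
In a chart,
\begin{equation}\label{eq:green}
 \nabla_xG(x,z)=-\frac{x-z}{2\pi|x-z|^2}+O(1).
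\end{equation}
For a finite measure $\nu\ge0$ on $\R^2$, let $\nu^{a,r}$ be its image under $x\mapsto(x-a)/r$, and set
\[
 V_\nu(y):=\frac1{2\pi}\int\log\frac{1+|z|}{|y-z|}\dd\nu(z).
\]
We restrict $w$ to the chart when forming $w^{a,r}$.
By \eqref{eq:green}, there is a constant $k=k(a,r)$ with
\begin{equation}\label{eq:rescaled}
 \tilde v(y):=v(a+ry)-k=V_{w^{a,r}}(y)+O(r|y|).
\end{equation}
On $B_R$ we have $V_\nu(y)=\frac1{2\pi}\int\log_+\frac1{|y-z|}\dd\nu(z)+O_R(1)$.
Hence $\tilde v$ is bounded below and bounded in $W^{1,3/2}$ on $B_R$.
Jensen's inequality gives the Brezis--Merle estimate \cite{BM}: for $y\in B_R$,
\begin{equation}\label{eq:BM}
 w^{a,r}(B_{2\sigma}(y))\le m<\frac{4\pi}q\quad\Longrightarrow\quad\int_{B_\sigma(y)}e^{q\tilde v}\le C(R,\sigma,q,m).
\end{equation}
The same facts hold for $v$ on $\Sigma$.

A \emph{state} is a pair $(u,w)$ with $0<u\in C^1(\Sigma)$ and $0\le w\in C(\Sigma)$.
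For a state, put $\varphi:=\mathcal Gu-v$, $u_v:=Me^v/\int e^v$, and
\begin{gather*}
 E:=\int\Bigl(u\log u-uv+\frac12|\nabla v|^2\Bigr),\qquad
 J(v):=\frac12\norm{\nabla v}_2^2-M\log\int e^v,\\
 I:=\int u|\nabla(\log u-v)|^2,\qquad D:=I+\norm{\nabla\varphi}_2^2.
\end{gather*}
Along a solution, $\varphi=\partial_tv$ and $E'=-D$ \cite[Lemma~5.1]{LL}.
A direct computation gives
\begin{equation}\label{eq:energy}
 E=\int\Bigl(u\log u-\frac12u\,\mathcal Gu\Bigr)+\frac12\norm{\nabla\varphi}_2^2
 =J(v)+\int u\log\frac u{u_v}+M\log M.
\end{equation}
Since $\norm{\mathcal Gu}_\infty\le C\log(2+\norm u_\infty)$, the first identity yields
\begin{equation}\label{eq:energy-sup}
 \frac14\norm{\nabla v}_2^2\le E+C\log(2+\norm u_\infty),
\end{equation}
where $C$ depends only on $\Sigma$ and an upper bound for $M$.

We use the following facts from \cite{AS}.
Nonnegative solutions of $\rho\,\partial_tu=\Div(\nabla u-ub)$ in $B_2\times(-4,0]$ satisfy the Harnack inequality, and their parabolic $C^\theta$ norm on $B_1\times[-1,0]$ is at most $C\sup_t\int_{B_2}u$.
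The constants depend only on the bounds for $\rho$ and on $\sup_t\norm{b(t)}_{L^6(B_2)}$.

\begin{lemma}\label{lem:growth}
Let $N(t):=1+\norm{w(t)}_\infty$. For $t\ge1$,
\begin{equation}\label{eq:growth}
 \norm{u}_\infty\le CN,\qquad [u]_{C^\theta}\le CN^{1+\theta/2},\qquad N\le Ce^{Ct},\qquad\int_0^tD\le Ct.
\end{equation}
Moreover, there is $\varepsilon_0>0$ with the following property.
If $\Lambda\ge1$ is nondecreasing and $\int(u(t)-\Lambda(t))_+\le\varepsilon_0$ for large $t$, then $N\le C\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:memory}, $|\nabla v|\le C(\norm w_1\norm w_\infty)^{1/2}\le CN(t)^{1/2}$ on $[t-1,t]$.
The parabolic estimate at scale $cN(t)^{-1/2}$ gives the first two bounds.
The third follows from Gronwall's inequality, and the fourth from \eqref{eq:energy-sup}.

If $\norm u_\infty\ge\Lambda+N/2$, the H\"older bound shows that $u-\Lambda\ge N/4$ on a ball of radius $cN^{-1/2}$.
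This is impossible for small $\varepsilon_0$.
Thus $N'\le1+\Lambda-N/2$ for almost all large $t$, which proves the last assertion.
\end{proof}

\section{Quantization at small dissipation}\label{sec:quant}

In this section $(u_n,w_n)$ are states with $\int u_n\to M>0$ and $\int w_n$ bounded.
A \emph{limit} $(\mu,\nu)$ is taken along a subsequence.
It is either a weak limit of $(u_n,w_n)$ on $\Sigma$, or a vague limit on $\R^2$ of $(u_n^{a_n,r_n},w_n^{a_n,r_n})$ with $r_n\to0$.
The results below are counterparts of the quantization theorems for Liouville equations \cite{BM,LS} and for Palais--Smale sequences of $J$ \cite{MMM}.
Since $u_n$ need not be close to $u_{v_n}$, we give a direct proof.

With $\tilde v$ as in \eqref{eq:rescaled}, put $f:=r^2u(a+r\,\cdot)e^{-\tilde v}$.
Let $I(F)$ be the part of the integral $I$ over $F$.
The lower bound for $\tilde v$ gives
\begin{equation}\label{eq:sqrtf}
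 \int_{B_R}f\le C_R\,u(B_{Rr}(a)),\qquad \int_{B_R}|\nabla\sqrt f|^2\le C_R\,r^2I(B_{Rr}(a)).
\end{equation}
For $B=B_r(a)$, the Sobolev embedding and \eqref{eq:BM} then give
\begin{equation}\label{eq:reverse}
 w(B_{2r}(a))\le1\quad\Longrightarrow\quad\norm u_{L^3(B)}\le Cr^{-4/3}\bigl(u(B)+r^2I(B)\bigr).
\end{equation}

\begin{lemma}\label{lem:limits}
Let $(\mu,\nu)$ be a limit.
\begin{enumerate}
\item[(i)] If $D_n$ is bounded, then $\mu$ is the sum of an integrable function and finitely many atoms of mass at least $4\pi$. The function is a subsequential a.e.\ limit of the densities, and $\nu$ has the same atoms as $\mu$.
\item[(ii)] Let $D_n\to0$. If $\mu$ has an atom, it is purely atomic. If a limit on $\Sigma$ has no atom, a subsequence of $v_n$ converges in $H^1$ to a critical point of $J$. For a limit on $\R^2$ we have $\mu=\nu$, and if there is no atom, $\mu$ is zero or a bubble.
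\end{enumerate}
\end{lemma}

\begin{proof}
On $\Sigma$ we use $f_n=u_ne^{-v_n}$ and $\tilde v_n=v_n$.
By \eqref{eq:sqrtf}, we may assume that $f_n\to f$ in every $L^p_{\rm loc}$ with $p<\infty$, that $\tilde v_n\to V$ in $L^1_{\rm loc}$, and that both converge a.e.
Let $S:=\{x:\nu(\{x\})\ge4\pi\}$.
By \eqref{eq:BM} and Vitali's theorem, $\mu=fe^V$ outside $S$.
The bound for $\norm{\nabla\varphi_n}_2$ gives $|\int\zeta\dd(\mu-\nu)|\le C\norm\zeta_{H^1}$ for test functions $\zeta$ supported in a unit ball.
Points have zero capacity, so $\mu$ and $\nu$ have the same atoms. This proves (i).

If $D_n\to0$, then $f$ is constant.
Near a point of $S$ the function $e^V$ is not integrable, so $S\ne\emptyset$ forces $f=0$.
If $S=\emptyset$, then $\nu$ has no atoms and the densities converge in every $L^p_{\rm loc}$.
On $\Sigma$ it follows that $v_n=\mathcal Gu_n-\varphi_n\to V$ in $H^1$ and $V=\mathcal Gu_V$.
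On $\R^2$, $\norm{\nabla\varphi_n}_2\to0$ gives $\mu=\nu$.
Without atoms we obtain $-\Delta V=fe^V\in L^1(\R^2)$, so $\mu$ is zero or a bubble by \cite{CL}.
\end{proof}

\begin{proposition}\label{prop:quant}
Let $D_n\to0$.
Then the mass $m$ of any atom of any limit belongs to $8\pi\N$.
If $m=8\pi$, some limit on $\R^2$ is a bubble.
If the states are radial about an atom of a limit on $\Sigma$, then $m=8\pi$.
In particular, $\norm{\nabla v_n}_2\to\infty$ implies $M\in8\pi\N$.
\end{proposition}

\begin{proof}
A diagonal argument gives $x_n$ and $b_n\to0$ such that the $u_n$- and $w_n$-masses of $B_{Kb_n}(x_n)$ tend to $m$ for every $K>0$.
Fix a small $\varepsilon>0$.
Let $B_{r_n}(y_n)$ be a smallest disk in $B_{b_n}(x_n)$ with $u_n$-mass $m-\varepsilon$.
Then $r_n+|y_n-x_n|=o(b_n)$.
The limit $\mu'$ about $y_n$ at scale $r_n$ has total mass $m'\in[m-\varepsilon,m]$.
By minimality, it has no atom heavier than $m-\varepsilon$.
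Lemma~\ref{lem:limits} therefore excludes $m=4\pi$, so $m>4\pi$.

We claim that $m'=m$.
Take $y_n$ as the origin.
Choose $r_n\ll a_n\ll b_n$ so that both masses of $B_{Ka_n}$ tend to $m'$ for every $K>0$.
Let $\chi$ be a cutoff equal to $1$ for $a_n\le|x|\le b_n$, supported in $a_n/2\le|x|\le2b_n$, with $|x||\nabla\chi|\le C$.
Then
\begin{equation}\label{eq:pohozaev}
 \int u_n(2\chi+x\cdot\nabla\chi+\chi\,x\cdot\nabla v_n)\dd x
 =-\int\chi\,x\cdot(\nabla u_n-u_n\nabla v_n)\dd x=O(b_nI_n^{1/2}).
\end{equation}
Here $\int u_n\chi\dd x\to m-m'$ and $\int u_n\,x\cdot\nabla\chi\dd x\to0$.

We evaluate $x\cdot\nabla v_n$ by \eqref{eq:green}.
The mass in $B_{a_n/K}$ and outside $B_{Kb_n}$ contributes $-m'/2\pi+O(1/K)+o(1)$.
The remaining mass is at most $2\varepsilon$.
Cover the support of $\chi$, with bounded overlap, by disks $B=B_r(a)$ with $r=|a|/10$.
On such a disk, the contribution of the remaining mass has $L^{3/2}$ norm at most $C\varepsilon r^{4/3}$.
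By \eqref{eq:reverse}, its total effect in \eqref{eq:pohozaev} is at most $C\varepsilon(m-m')+o(1)$, with $C$ independent of $\varepsilon$ and $K$.
Letting $n\to\infty$ and then $K\to\infty$, we find
\[
 \Bigl(\frac{m'}{2\pi}-2-C\varepsilon\Bigr)(m-m')\le0.
\]
For small $\varepsilon$ this proves the claim.

Thus $\mu'$ has mass $m$ and is not a single atom.
It is either a bubble, so that $m=8\pi$, or a sum of at least two atoms, each of mass at most $m-4\pi$.
Induction on $\lfloor m/4\pi\rfloor$ gives $m\in8\pi\N$.
In particular, the second case requires $m\ge16\pi$.
For radial states, $B_{r_n}(y_n)$ meets its mirror image through the center, since both carry more than half of $m$.
Hence $\mu'$ is radial about some point and cannot have two atoms.
\end{proof}

\section{Convergence or total collapse}\label{sec:dichotomy}

We first treat solutions that return to a bounded set, using the \L ojasiewicz--Simon method as in \cite{FLP}.

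\begin{lemma}\label{lem:convergence}
If $\liminf_{t\to\infty}\norm{\nabla v(t)}_2<\infty$, then alternative {\rm(i)} of Theorem~\ref{thm:dichotomy} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} and the Moser--Trudinger inequality, $E$ decreases to a finite limit $E_\infty$, so $\int_0^\infty D<\infty$.
Since $\norm{\nabla\partial_tv}_2^2\le D$, there are $t_n\to\infty$ with $D(t_n)\to0$ and $v(t_n)$ bounded in $H^1$.
The weak limits of $w(t_n)$ then have no atoms.
By Lemma~\ref{lem:limits}, we may assume that $v(t_n)\to V$ in $H^1$ with $J'(V)=0$.

The functional $J$ is analytic on the mean-zero subspace of $H^1$, and $J''(V)$ is a compact perturbation of the identity.
By \cite{Chill}, there are $\sigma>0$ and $\vartheta\in(0,\frac12]$ such that
\[
 |J(v)-J(V)|^{1-\vartheta}\le C\norm{J'(v)}_{H^{-1}}\quad\text{if }\norm{\nabla(v-V)}_2<\sigma.
\]
Suppose that $v(t)$ lies in this ball and $D(t)\le1$.
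Then $e^v$ is bounded in $L^4$ and bounded below, and $\sqrt{ue^{-v}}$ is within $CI^{1/2}$ of a bounded constant in $L^8$.
Hence $\norm{u-u_v}_2\le CI^{1/2}$ and
\[
 0\le\int u\log\frac u{u_v}\le\int\frac{(u-u_v)^2}{u_v}\le CI.
\]
In particular, $E_\infty=J(V)+M\log M$.
Since $J'(v)=\Delta\varphi+u-u_v$, we obtain $(E-E_\infty)^{1-\vartheta}\le CD^{1/2}$.
This inequality is trivial when $D\ge1$.
As long as $v$ stays in the ball, it follows that
\[
 \int_{t_n}^t\norm{\nabla\partial_tv}_2\le\int_{t_n}^tD^{1/2}\le C(E(t_n)-E_\infty)^\vartheta.
\]
For large $n$ it therefore never leaves, and $v(t)\to V$ in $H^1$.

Now $2uv\le u\log u+e^{2v}$ and $E\le E(0)$ bound $\int u\log u$.
Lemma~\ref{lem:growth} with a large constant $\Lambda$ shows that $N$ is bounded, so $u$ is uniformly H\"older continuous in space and time.
Since $w=\overline w-\Delta v\rightharpoonup u_V$ and $u=w+\partial_tw$, we conclude that $u(t)\to u_V$ uniformly.
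The same holds for $w$ by \eqref{eq:memory}.
\end{proof}

The next estimate is uniform in the drift.
It uses only the one-sided bound $\Delta v\le\overline w$; see \cite{NU} for Harnack inequalities under sign conditions on the divergence of a drift.

\begin{lemma}\label{lem:harnack}
For each $\delta>0$ there is $c_\delta>0$ such that $|\{u(t)\ge k\}|\ge\delta$ implies $\min u(t+1)\ge c_\delta k$, for all $k>0$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $K:=2M/A$.
The function $z(\tau):=e^{K\tau}u(t+\tau)/k$ satisfies $\partial_\tau z\ge\Delta z-\nabla v\cdot\nabla z$.
For smooth convex nonincreasing $\Phi\ge0$, integration by parts and $\Delta v\le K$ give
\begin{equation}\label{eq:convex}
 \frac{\mathrm d}{\mathrm d\tau}\int\Phi(z)+\int\Phi''(z)|\nabla z|^2\le K\int\Phi(z).
\end{equation}
We apply this, after approximation, to $Z:=\log_+\frac1{z+e^{-\ell}}\in[0,\ell]$, where $\ell$ is large.
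For this choice $\Phi''\ge(\Phi')^2$ and $\int Z(0)\le(A-\delta)\ell$.
Hence there is $h=h(\delta)\le\frac12$ such that $\int Z\le(A-\delta/2)\ell$ on $[0,h]$ and $\int_0^h\norm{\nabla Z}_2^2\le C\ell$.
By Poincar\'e's inequality, $Y:=(Z-(1-\frac\delta{2A})\ell)_+$ satisfies $\norm{Y(\tau_1)}_2^2\le C\ell/h$ for some $\tau_1\le h$.

For $p\ge2$, \eqref{eq:convex} also gives
\[
 \frac{\mathrm d}{\mathrm d\tau}\int Y^p+2\int|\nabla Y^{p/2}|^2\le K\int Y^p.
\]
Moser's iteration yields $\norm{Y(1)}_\infty\le C\norm{Y(\tau_1)}_2\le C(\ell/h)^{1/2}$.
If $\ell=\ell(\delta)$ is large, it follows that $Z(1)\le\ell-\log2$, and so $z(1)\ge e^{-\ell}$.
\end{proof}

In the opposite direction, very negative energy forces a small minimum.

\begin{lemma}\label{lem:minimum}
Every state of mass $M$ satisfies $-E\,\min u\le C(1+D)$.
\end{lemma}

\begin{proof}
Jensen's inequality and $\int uv=\norm{\nabla v}_2^2+\int\nabla v\cdot\nabla\varphi$ give
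\[
 M\log\int e^{3v/4}-M\log M\ge-E+\frac12\norm{\nabla v}_2^2-\frac14\int uv\ge-E-\frac1{16}\norm{\nabla\varphi}_2^2.
\]
Put $\eta:=\min u\le M/A$ and $\psi:=\log u-v$.
The mean of $\psi$ is at least $\log\eta$, and $\norm{\nabla\psi}_2^2\le I/\eta$.
By the H\"older and Moser--Trudinger inequalities,
\[
 \log\int e^{3v/4}\le C+\frac14\log\int e^{-3\psi}\le C+\frac{CI}\eta-\frac34\log\eta.
\]
We combine the two estimates and multiply by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By Lemma~\ref{lem:convergence}, we may assume that $\norm{\nabla v(t)}_2\to\infty$.
Then $\norm{u(t)}_\infty\to\infty$ by \eqref{eq:energy-sup}.

Suppose that $E$ is bounded below, and let $t_n\to\infty$.
Choose $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$.
By Lemma~\ref{lem:limits}, all weak limits of $u(s_n)$ lie in $\mathcal D_M$.
The first equation in \eqref{eq:system} gives $\dist(u(t_n),u(s_n))\le\int_{t_n}^{s_n}(MI)^{1/2}\to0$.
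Hence $\dist(u(t),\mathcal D_M)\to0$.

Suppose now that $E\to-\infty$, and let $\mathcal T_K:=\{t:D(t)+D(t+1)\le K\}$.
By \eqref{eq:growth}, the complement of $\mathcal T_K$ has upper density at most $C/K$.
If $t_n\to\infty$ in $\mathcal T_K$, then $\min u(t_n+1)\to0$ by Lemma~\ref{lem:minimum}.
Lemma~\ref{lem:harnack} shows that $u(t_n)\to0$ in measure.
By Lemma~\ref{lem:limits}(i), all weak limits of $u(t_n)$ lie in $\mathcal D_M$.
Since $K$ is arbitrary and $\dist$ is bounded, (ii) follows.
\end{proof}

\section{The self-similar profile}\label{sec:profile}

For a radial solution of \eqref{eq:profile}, let $4\pi P(z)$ and $4\pi Q(z)$ be the masses of $U$ and $W$ in $\{|y|^2<e^z\}$.
The differential equations in \eqref{eq:profile} become
\begin{equation}\label{eq:front}
 P''+(Q-1)P'=0,\qquad\gamma Q'=P-Q,\qquad P(-\infty)=Q(-\infty)=0.
\end{equation}
Dilations correspond to translations in $z$.
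We fix the translation by requiring $e^{-z}P'(z)\to1$ as $z\to-\infty$.

\begin{lemma}\label{lem:front}
For each $\gamma\ge0$, \eqref{eq:front} has a unique solution with this normalization.
The derivatives $P'$ and $Q'$ are positive and vanish at $\pm\infty$, and $P'\le e^z$.
The common limit $\alpha(\gamma):=P(\infty)=Q(\infty)$ is finite and continuous in $\gamma$.
It satisfies $\gamma\le2+\alpha^2$ and
\begin{equation}\label{eq:speed}
 \frac{\alpha^2}2-\alpha=\gamma\int_\R P'Q'\dd z.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q(z)=\int_0^\infty e^{-\sigma}P(z-\gamma\sigma)\dd\sigma$.
With $\xi=e^z$ and $n(\xi)=e^{-z}P'(z)$, the problem is equivalent to the Volterra equation
\[
 n(\xi)=\exp\Bigl(-\int_0^\xi\!\int_0^\infty\!\!\int_0^1e^{-(1+\gamma)\sigma}n(\tau e^{-\gamma\sigma}\xi')\dd\tau\dd\sigma\dd\xi'\Bigr).
\]
Picard iteration gives a unique global solution $0<n\le1$, which depends continuously on $\gamma$.
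Thus $P',Q'>0$.
If $Q\le1$ everywhere, then $P'$ would be nondecreasing, and $P$ and $Q$ would be unbounded.
Hence $Q>1$ from some point on, and $P'$ decays exponentially, locally uniformly in $\gamma$.
This proves that $\alpha$ is finite and continuous.
Integrating the first equation gives $\int QP'=\alpha$, and \eqref{eq:speed} follows from the second.

Let $Q(z_0)=1$.
Since $Q\le P$, we have $P'\ge P-P^2/2$.
Moreover, $P'$ increases on $(-\infty,z_0]$, so $P'\ge\frac12\min\{P,1\}$ there.
Consequently,
\[
 \gamma=\gamma Q(z_0)\le\int_{-\infty}^{z_0}P\dd z\le\int_0^\alpha2\max\{1,P\}\dd P\le2+\alpha^2.\qedhere
\]
\end{proof}

Fix $\gamma>0$, so that $\alpha=\alpha(\gamma)>2$.
For bounded measurable $q$ with $\limsup_{-\infty}q<1<\liminf_{+\infty}q$, define
\[
 \omega_q(s):=\exp\int_0^s(1-q),\qquad T[q](s):=\alpha\,\frac{\int_{-\infty}^s\omega_q}{\int_\R\omega_q}.
\]
Then $T[Q]=P$, so $Q(s+\gamma t)$ solves $\partial_tq=T[q]-q$.
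If $q_1\ge q_2$, the ratio $\omega_{q_1}/\omega_{q_2}$ is nonincreasing.
Hence $T[q_1]\ge T[q_2]$, with strict inequality everywhere unless $q_1=q_2$ a.e.
We show that the front attracts all monotone approximate solutions, following the squeezing method of \cite{FM,Chen}.

\begin{lemma}\label{lem:attract}
Let $q\in C^1([t_0,\infty);C_b(\R))$ be nondecreasing in $s$, with $q(-\infty,t)=0$ and $q(\infty,t)\to\alpha$.
Assume that $\norm{\partial_tq+q-T[q]}_\infty\le Ce^{-\beta t}$ for some $\beta\in(0,\frac14]$.
Then $\norm{q(\cdot,t)-Q(\cdot+\gamma t+a)}_\infty\to0$ for some $a\in\R$.
\end{lemma}

\begin{proof}
\textit{Step 1. Barriers.}
For $|\delta|\le\frac14$, the weights $\omega_{Q+\delta}=e^{-\delta z}\omega_Q$ have uniformly exponential tails.
Differentiation in $\delta$ gives $|T[Q+\delta]-P|\le C|\delta|e^{-c|z|}$.
We can therefore choose $K\ge1$ such that $|T[Q+\delta]-P|\le(K\beta Q'+\frac14)|\delta|$.
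For $0<\delta_0\le\frac14$, put $\delta(t):=\delta_0e^{-\beta(t-t_1)}$ and
\[
 \overline q(s,t):=Q\bigl(s+\gamma t+a+K(\delta_0-\delta(t))\bigr)+\delta(t).
\]
Then $\partial_t\overline q+\overline q-T[\overline q]\ge\delta/2$.
This exceeds the error in the equation for $q$ if $t_1$ is large in terms of $\delta_0$.
As long as $q\le\overline q$, the monotonicity of $T$ shows that $e^t(\overline q-q)$ is nondecreasing.
A uniform initial gap thus preserves the order, and
\begin{equation}\label{eq:stability}
 q(t_1)\le Q(\cdot+\gamma t_1+a)+\frac{\delta_0}2
 \quad\Longrightarrow\quad
 q(t)\le Q(\cdot+\gamma t+a+K\delta_0)+\delta(t)\ \text{ for }t\ge t_1.
\end{equation}
The analogous lower bound holds as well.

\textit{Step 2. Squeezing.}
Let $a_+$ be the least $a$ such that $q(t)\le Q(\cdot+\gamma t+a)+o(1)$ uniformly as $t\to\infty$.
Let $a_-$ be the greatest $a$ for which the reverse inequality holds.
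Both are finite by Step~1 with $\delta_0=\frac14$, and $a_-\le a_+$.
Suppose that $a_-<a_+$.

By Helly's theorem, $q_n(s,\tau):=q(s-\gamma t_n,t_n+\tau)$ converges pointwise on $\R\times[0,1]$ for some $t_n\to\infty$.
The limit $q_\infty$ lies between the fronts $Q(s+\gamma\tau+a_\pm)$.
It solves $\partial_\tau q_\infty=T[q_\infty]-q_\infty$ by dominated convergence.
At $\tau=0$ it differs on a set of positive measure from one of the two fronts, say the upper one.
Write $z=s+\gamma+a_+$.
By the strict monotonicity of $T$, $Q(z)-q_\infty(s,1)$ is bounded below by a positive continuous function.

Choose $L$ with $Q'\le1/(8K)$ for $|z|\ge L-1$.
Then choose $b\in(0,\frac12)$ with $q_\infty(s,1)\le Q(z-b)$ for $|z|\le L$.
Using monotonicity in $s$ for $|z|\le L$, and the definition of $a_+$ for $|z|\ge L$, we obtain $q_n(s,1)\le Q(z-b)+b/(4K)$ on $\R$ for large $n$.
Now \eqref{eq:stability} with $\delta_0=b/(2K)$ gives $a_+\le a_+-b/2$, a contradiction.
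\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
By Lemma~\ref{lem:front}, $\alpha(0)=2$, $\alpha(\gamma)>2$ for $\gamma>0$, and $\alpha(\gamma)\to\infty$ as $\gamma\to\infty$.
If two fronts have the same $\alpha$, Lemma~\ref{lem:attract} applied to one of them shows that their speeds agree.
Thus $\alpha$ is an increasing homeomorphism of $[0,\infty)$ onto $[2,\infty)$, and $\gamma(M)=\alpha^{-1}(M/4\pi)$.
At $\gamma=0$ we have $Q=P$ and $P'=P-P^2/2$, so $\int P'Q'=\frac23$.
The asymptotic formula follows from \eqref{eq:speed}.
\end{proof}

\section{Exponential growth}\label{sec:rate}

The upper bound in Theorem~\ref{thm:rate} is a comparison of mass concentration functions.
This technique goes back to \cite{DN} for Keller--Segel systems and is used in \cite[Section~8]{LL} at critical mass on the sphere.
Here the front of Section~\ref{sec:profile} serves as the supersolution.

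\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\textit{Step 1. Lower bound.}
By Lemma~\ref{lem:convergence}, $\norm{\nabla v(t)}_2\to\infty$.
If $M\notin8\pi\N$, Proposition~\ref{prop:quant} gives $\liminf_{t\to\infty}D(t)>0$.
Hence
\begin{equation}\label{eq:linear}
 E(t)\le-ct\quad\text{for large }t,
\end{equation}
and \eqref{eq:energy-sup} gives exponential growth.

\textit{Step 2. Upper bound.}
Let $M'>M\ge8\pi$, and let $(P,Q)$ be the front with speed $\gamma':=\gamma(M')$.
Choose $\kappa<4\pi$ with $\kappa P(\infty)>M$.
There is $a_0\in(0,A)$ such that smooth sets of area $a\le a_0$ have squared perimeter at least $\kappa a$ \cite{BeM}.
This extends to our metrics by uniform approximation.
Put
\[
 \overline U(a,t):=\kappa P(\log a+\gamma't+s_0),\qquad\overline W(a,t):=\kappa Q(\log a+\gamma't+s_0).
\]
By \eqref{eq:front},
\begin{equation}\label{eq:super}
 \kappa a\overline U_{aa}+\overline W\,\overline U_a=0,\qquad\overline W_t=\overline U-\overline W,\qquad\overline U_t>0,\qquad0<\overline U_a\le Ce^{\gamma't}.
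\end{equation}
Take $t_0$ with $\int w(t_0)<\kappa P(\infty)$.
Then take $s_0$ so large that $\overline U(a_0,t_0)>M$ and that, at time $t_0$, $u(F)\le\overline U(|F|)$ and $w(F)\le\overline W(|F|)$ for all measurable $F$.
It suffices to show that the first inequality persists.
Indeed, it gives $\norm{u(t)}_\infty\le Ce^{\gamma't}$, and $\gamma$ is continuous.

Fix $t_1>t_0$, $\sigma>0$, and $K>\sup_{t\le t_1}\overline U_a$.
Suppose that $\sup_{|F|=a}u(F)$ reaches $\overline U(a,t)+\sigma e^{Kt}$ for the first time at some $a$ and some $t\le t_1$.
Then $0<a<a_0$. Set $k:=\overline U_a(a,t)$.
The convex function
\[
 H(l):=\int(u(t)-l)_+=\sup_F\bigl(u(F)-l|F|\bigr)
\]
is touched from above at $l=k$ by $\sigma e^{Kt}+\sup_{a'>0}(\overline U(a',t)-la')$.
The latter has first derivative $-a$ and second derivative $1/|\overline U_{aa}|$ at $k$.
Thus $H$ is differentiable at $k$.
It follows that $|\{u=k\}|=0$, and that $F:=\{u(t)>k\}$ has area $a$ and attains the supremum.

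With $\theta_h(l):=h^{-2}(h-|l-k|)_+$, we also obtain
\[
 \int\theta_h(u)=\frac{H(k+h)+H(k-h)-2H(k)}{h^2}\le\frac1{|\overline U_{aa}|}+o(1)\quad\text{as }h\searrow0.
\]
The coarea formula and the isoperimetric inequality give $\int\theta_h(u)|\nabla u|\ge\sqrt{\kappa a}-o(1)$.
By the Cauchy--Schwarz inequality,
\[
 \int_F\Delta u=-\lim_{h\searrow0}\int\theta_h(u)|\nabla u|^2\le\kappa a\overline U_{aa}.
\]
Moreover, \eqref{eq:memory} and the choice of $t$ give
\[
 -\int_F\Div(u\nabla v)=-k\int_F\Delta v\le k\,w(F)\le k(\overline W+\sigma e^{Kt}).
\]
By \eqref{eq:super}, $\int_F\partial_tu\le k\sigma e^{Kt}$.
At a first contact, however, $\int_F\partial_tu\ge\overline U_t+K\sigma e^{Kt}$.
This contradicts $K>k$. Letting $\sigma\searrow0$ completes the proof.
\end{proof}

\section{Collapse to a single point}\label{sec:point}

We begin by locating the concentration that accompanies low energy.

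\begin{lemma}\label{lem:core}
Let $\varepsilon>0$ and let $r$ be small in terms of $\varepsilon$.
A state with $\int u=M$ and $\int w\le2M$ satisfies $E\ge-C_\varepsilon\log\frac1r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $u(B_r(x))\le8\pi-\varepsilon$ for all $x\in\Sigma$;
\item[(ii)] $u(\Sigma\setminus B_r(x))\le8\pi$ and $w(B_{2r}(x))\le2\pi$ for some $x\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CaL} states that
\[
 \frac2m\iint f(x)f(y)\log\frac1{|x-y|}\le\int f\log f+m(1+\log\pi-\log m)
\]
for compactly supported $f\ge0$ of mass $m$ on $\R^2$.
Let $L(x,y):=\log_+\frac{\sigma r}{d(x,y)}$ with $0<\sigma<1$.
For $B=B_r(z)$ we obtain
\[
 \frac1{4\pi}\iint_{B\times B}L(x,y)u(x)u(y)\le\Bigl(1-\frac\varepsilon{8\pi}\Bigr)\int_Bu\log_+u+Cu(B).
\]
Integrate in $z$ and divide by $\pi r^2$.
A pair with $d(x,y)\le\sigma r$ receives weight at least $(1-\sigma)^2-o(1)$, and a single point receives weight $1+o(1)$, as $r\to0$.
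For small $\sigma$ this yields $\frac1{4\pi}\iint L\,uu\le\int u\log u+C$.
Since $G\le\frac1{2\pi}L+C\log\frac1r$, the claim follows from \eqref{eq:energy}.

(ii) Let $m_1:=u(B_r(x))$ and $m_2:=M-m_1\le8\pi$.
Jensen's inequality on the ball and on its complement gives
\[
 E\ge\frac12\norm{\nabla v}_2^2-m_2\log\int_{\Sigma\setminus B_r(x)}e^v-m_1\log\int_{B_r(x)}e^v-C.
\]
The sum of the first two terms is bounded below, because $\log\int e^v\le\frac1{16\pi}\norm{\nabla v}_2^2+C$ \cite{Fon}.
The last integral is at most $r^{-C}$ by \eqref{eq:BM}, since $k(x,r)\le C\log\frac1r$.
\end{proof}

The following regularity estimate has the sharp threshold $8\pi$.
The functional $\int\sqrt u$ and its link with the Gagliardo--Nirenberg inequality appear in \cite{BCC} for direct signal production.
We pair it with $\int w^{3/2}$.

\begin{lemma}\label{lem:regularity}
Let $m<8\pi$ and let $r$ be small in terms of $m$.
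If $u(t)(B_r(y))\le m$ for all $t\ge t_1$, then
\[
 \int_{B_{r/2}(y)}w(t)^{3/2}\le\frac Cr+Ce^{-c(t-t_1)}N(t_1)^{3/2}\quad\text{for all }t\ge t_1,
\]
where $c,C>0$ are independent of $y$, $r$, and $t_1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a standard cutoff between $B_{r/2}(y)$ and $B_r(y)$.
Set $\chi:=\zeta^4$ and $Y:=\int\chi(\frac13w^{3/2}-u^{1/2})$.
We use \eqref{eq:system} and the identity $a^2b+ab^2-b^3=a^3-(a+b)(a-b)^2$ to find
\begin{equation}\label{eq:Y}
\begin{split}
 Y'={}&-4\int\chi|\nabla u^{1/4}|^2+\frac12\int\chi u^{3/2}-\frac12\int\chi(\sqrt u+\sqrt w)(\sqrt u-\sqrt w)^2\\
 &-\int\sqrt u\,\Bigl(\frac{\overline w}2\chi+\Delta\chi+\nabla\chi\cdot\nabla v\Bigr).
\end{split}
\end{equation}
On $\R^2$ one has $\pi\int h^6\le\int|\nabla h|^2\int h^4$ \cite{DD}.
Let $\psi$ be a Lipschitz function that vanishes below $1$ and rises to the constant $1$ on $[1,1+\sigma]$.
We apply the inequality to $h=\psi(\zeta/s)u^{1/4}$ and integrate against $4s^3\dd s$ over $(0,1)$.
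For small $r$ the conformal factor is almost constant on $B_r(y)$, and we get
\[
 \frac\pi{(1+\sigma)^4}\int\chi u^{3/2}\le(1+\sigma)^2m\int\chi|\nabla u^{1/4}|^2+\frac{C_\sigma}{r^2}\int_{B_r(y)}\sqrt u.
\]
Here $\int_{B_r(y)}\sqrt u\le Cr$.
Since $m<8\pi$, a small $\sigma$ makes the sum of the first two terms in \eqref{eq:Y} at most $-2c\int\chi u^{3/2}+C/r$.
Young's inequality and $\int_{B_r(y)}|\nabla v|^{3/2}\le Cr^{1/2}$ bound the last term in \eqref{eq:Y} by $c\int\chi u^{3/2}+C/r$.
Finally, $ca^3+\frac12(a+b)(a-b)^2\ge c'b^3$ for $a,b\ge0$.
Hence $Y'\le-3c'Y+C/r$, and the lemma follows.
\end{proof}

A sufficiently strong inward drift near one point absorbs all the mass.

\begin{lemma}\label{lem:trap}
Take a chart centered at $x_0$.
Suppose that there are $\kappa,d_0>0$ such that, for large $t$,
\begin{equation}\label{eq:drift}
 |\nabla v|\le\frac C{d(x,x_0)}\ \text{ if }d(x,x_0)\ge e^{-\kappa t},\qquad
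 x\cdot\nabla v\le-\frac{13}4\ \text{ if }e^{-\kappa t}\le|x|\le d_0.
\end{equation}
Then \eqref{eq:collapse} holds.
The same is true for the planar problem with $x_0\in\Omega$.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth, concave, and nondecreasing, with $\Psi(s)=s$ for $s\le(d_0/2)^3$ and $\Psi$ constant for $s\ge d_0^3$.
Extend $\psi:=\Psi(|x|^3)$ by a constant.
For $|x|\ge e^{-\kappa t}$, in Euclidean notation,
\[
 \Delta\psi+\nabla v\cdot\nabla\psi\le3|x|(3+x\cdot\nabla v)\Psi'\le-\tfrac34|x|\Psi'.
\]
Fix a large $t$ and put $r:=2e^{-\kappa t}$.
Modify $\psi$ in $B_{2r}$ so that it is constant on $B_r$.
This changes $\psi$ by $O(r^3)$, and the left-hand side above is then $O(r)$ in $B_{2r}$ at all times after $t$.
Let $H:=\int u\psi$ and $F:=\int_{B_{d_0/2}}|x|u$.
We obtain
\[
 H(t+2)+c\int_s^{t+2}F\le H(s)+Ce^{-\kappa t}\quad\text{for all }s\in[t,t+2].
\]
The drift is bounded outside $B_{d_0/8}$.
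The Harnack inequality, applied on the double in the planar case, therefore gives $H(s)\le C(F(s)+F(s+1))$.
Integrating over $s\in[t,t+1]$ and combining the two estimates, we find $(1+c')H(t+2)\le H(t)+Ce^{-\kappa t}$.
Thus $H$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We verify \eqref{eq:drift}.
Below, $t$ is large, and $\kappa>0$ is decreased finitely many times.

\textit{Step 1. A fixed core.}
Fix $m_0$ with $\max\{7\pi,M/2\}<m_0<8\pi$.
Put $r:=e^{-\kappa t}$ and
\[
 X(s):=\{x:u(s)(B_r(x))>m_0\},\qquad X_t:=\bigcup_{t\le s\le t+1}X(s).
\]
By \eqref{eq:linear} and Lemma~\ref{lem:core}, each $X(s)$ is nonempty, and $w(s)(B_{2r}(x))>2\pi$ for $x\in X(s)$.
By \eqref{eq:memory}, $w(t+1)(B_{2r}(x))\ge2$ for all $x\in X_t$.
Thus $X_t$ is covered by a bounded number of balls of radius $4r$.

The balls $B_r(x)$ with $x\in X(s)$ meet pairwise, and $x\in X(s)$ implies $x\in X(s')$ for $s'$ near $s$.
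Hence $\bigcup_{x\in X_t}B_r(x)$ is connected, and $\operatorname{diam}X_t\le Cr$.
Since $X_t$ meets $X_{t+1}$, these sets converge exponentially to a point $x_0$.
Decreasing $\kappa$ and using \eqref{eq:memory} on $[t/2,t]$, we obtain
\begin{equation}\label{eq:core}
 u(t)(B_{e^{-\kappa t}}(x_0))\ge m_0,\qquad w(t)(B_{e^{-\kappa t}}(x_0))\ge7\pi.
\end{equation}

\textit{Step 2. Bounds outside the core.}
Write $d=d(y,x_0)$.
Apply Lemma~\ref{lem:regularity} with $m=M-m_0$, $r=cd$, and $t_1=\sigma t$.
By \eqref{eq:growth}, its last term is bounded if $\sigma$ is small.
Hence $\int_{B_{r/2}(y)}w(t)^{3/2}\le C/r$ whenever $d\ge2e^{-\kappa\sigma t}$.
By \eqref{eq:memory} and the Hardy--Littlewood--Sobolev inequality, the drift at scale $r$ is bounded in $L^6$ on $[t-r^2,t]$.
The parabolic estimate gives $u(y,t)\le C/d^2$.
We use \eqref{eq:memory} on $[\sigma t,t]$ and then the Green representation.
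With a smaller $\kappa$, this yields
\begin{equation}\label{eq:outside}
 u+w\le\frac C{d^2},\qquad|\nabla v|+|\nabla\partial_tv|\le\frac Cd\qquad\text{if }d\ge e^{-\kappa t}.
\end{equation}

\textit{Step 3. Small annuli carry little mass.}
Let $A_r:=\{r/2<|x|<2r\}$ in a chart centered at $x_0$.
We claim that $w(t_n)(A_{r_n})\to0$ whenever $t_n\to\infty$, $r_n\to0$, and $r_n\ge e^{-\kappa t_n/2}$.
Otherwise, by \eqref{eq:memory}, there are intervals $J_n$ of length $r_n$, at bounded distance from $t_n$, on which the mean of $u(A_{r_n})$ is bounded away from zero along a subsequence.

Let $U_n$ be the mean of $r_n^2u(r_n\,\cdot)$ over $J_n$.
Let $\tilde v_n$ be the potential \eqref{eq:rescaled} at scale $r_n$ at some time in $J_n$.
By \eqref{eq:outside}, we may assume that $U_n\to U\not\equiv0$ weakly-$*$ in $L^\infty_{\rm loc}$ and $\tilde v_n\to V$ in $C^1_{\rm loc}$ on $\R^2\setminus\{0\}$.
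The rescaled drift varies locally by $O(r_n)$ on $J_n$.
The time derivative contributes $O(r_n^2/|J_n|)$ in $L^1$ to the averaged equation.
Therefore
\[
 \Div(\nabla U-U\nabla V)=0\quad\text{in }\R^2\setminus\{0\},\qquad U+|\nabla V|^2+|\Delta V|\le C|y|^{-2}.
\]
Elliptic estimates give $|\nabla U-U\nabla V|\le C|y|^{-3}$.
By \eqref{eq:core}, $V\ge\frac72\log\frac1{|y|}-C$ near $0$, so $f:=Ue^{-V}\to0$ there.

Test the equation on $B_R$ with $\Phi(f)$, where $\Phi$ is smooth, bounded, nondecreasing, and zero near $0$.
This gives $\int_{B_R}e^V\Phi'(f)|\nabla f|^2\le CR^{-2}$.
Hence $\nabla f=0$ and $f\equiv0$, a contradiction.

\textit{Step 4. The inward drift.}
We evaluate $x\cdot\nabla v$ by \eqref{eq:green} for $e^{-\kappa t/2}\le|x|\le d_0$.
The core contributes at most $-\frac72+o(1)$.
The rest of $\{|z|\le|x|\}$ contributes a nonpositive amount, and $\{|z|\ge K|x|\}$ contributes $O(1/K)$.
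The regular part of $G$ contributes $O(d_0)$.
By \eqref{eq:outside}, the region $\{|x|<|z|<K|x|\}$ contributes at most a constant times the square root of its $w$-mass.
Fix $K$ large and then, using Step~3, $d_0$ small.
This proves \eqref{eq:drift} with $\kappa/2$ in place of $\kappa$, and Lemma~\ref{lem:trap} applies.
\end{proof}

\section{Local equilibrium and radial solutions}\label{sec:radial}

We next show that a collapsed solution stays close to $u_v$, provided that $w$ has a single center.

\begin{lemma}\label{lem:gibbs}
Consider a solution satisfying \eqref{eq:linear} and \eqref{eq:drift}, and fix $c_0\in(0,\frac12]$.
Then $\norm{u(t)-u_{v(t)}}_1\le Ce^{-ct}$ at every time $t$ at which there is $a\in B_{d_0}$ with
\begin{equation}\label{eq:single}
 w(t)(B_{c_0|y-a|}(y))\le1\quad\text{for all }y\in B_{d_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be large, $s\in[t-1,t]$, and $R:=e^{-\beta t}$ with $\beta>0$ small.
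By \eqref{eq:collapse} and \eqref{eq:memory}, $u(s)$ and $w(s)$ have exponentially small mass outside $B_R$.
So does $u_{v(s)}$.
Indeed, $\int e^v\ge e^{ct}$ by \eqref{eq:energy} and \eqref{eq:linear}, whereas $v\le C\log\frac1R$ outside $B_R$ by \eqref{eq:drift}.
Taking $y=0$ in \eqref{eq:single} shows that $c_0|a|\le R$.

Let $r_j:=2^{-j}(1+1/c_0)R$ and $B^j:=B_{r_j}(a)$ for $0\le j\le n$, where $n\le Ct$ is chosen so that $r_n\le N(s)^{-1/2}$.
At time $s$, put $k_j:=k(a,r_j)$, $h:=\sqrt{ue^{-v}}$, and let $h_n$ be the mean of $h$ on $B^n$.
Since $v\ge k_j-C$ on $B^j$, we have $\int_{B^j}|\nabla h|^2\le Ce^{-k_j}I$.
The Poincar\'e--Sobolev inequality along the chain $B^j\supset\dots\supset B^n$ gives
\[
 \Bigl(r_j^{-2}\int_{B^j}|h-h_n|^4\Bigr)^{1/2}\le Ct^2e^{-k_j}I.
\]
By \eqref{eq:single}, \eqref{eq:memory}, and \eqref{eq:BM}, the mean of $e^{2(v-k_j)}$ on $B^j\setminus B^{j+1}$ is bounded.
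The same holds for $j=n$ on $B^n$, because $|\nabla v|\le CN^{1/2}$.
Summing over these sets, we find
\[
 \int_{B^0}|\sqrt u-h_ne^{v/2}|^2\le Ct^2I\sum_jr_j^2\le Ct^2R^2I(s).
\]
By \eqref{eq:growth}, we can choose $s\in[t-R,t]$ with $I(s)\le Ct/R$.
Then $u(s)$ is exponentially close in $L^1(B^0)$ to a multiple of $u_{v(s)}$.
Comparing masses gives $\norm{u(s)-u_{v(s)}}_1\le Ce^{-ct}$.

Finally, $z:=u-u_v$ solves $\partial_tz=\Div(\nabla z-z\nabla v)-\partial_tu_v$.
By \eqref{eq:growth}, $\norm{\partial_tu_v}_1\le2M\norm{\mathcal G(u-w)}_\infty\le Ct$.
The $L^1$ contraction property yields $\norm{z(t)}_1\le\norm{z(s)}_1+CtR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
We apply the preceding results on the double of $\overline\Omega$.
By Lemma~\ref{lem:convergence}, $\norm{\nabla v(t)}_2\to\infty$.
If $D(t_n)\to0$ for some $t_n\to\infty$, then $u(t_n)\rightharpoonup M\delta_0$ by Lemma~\ref{lem:limits} and symmetry.
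Proposition~\ref{prop:quant} would give $M=8\pi$.
Hence \eqref{eq:linear} holds for every $M>8\pi$.

By Lemma~\ref{lem:core}(i), some ball of radius $e^{-\kappa t}$ carries $u$-mass at least $15\pi/2$.
By symmetry, it lies within $Ce^{-\kappa t}$ of a center.
Thus \eqref{eq:core} holds with $x_0=0$ and a smaller $\kappa$.
Define
\[
 q(s,t):=\frac1{4\pi}w(t)\bigl(\Omega\cap\{|x|^2<e^s\}\bigr),\qquad s\in\R,
\]
and define $p$ in the same way from $u$.
Then $\partial_tq=p-q$ and
\begin{equation}\label{eq:radial-drift}
 x\cdot\nabla v=-2q(\log|x|^2,t)+\tfrac12\overline w|x|^2.
\end{equation}
This gives \eqref{eq:drift}.
By symmetry, \eqref{eq:single} holds with $a=0$ and a small $c_0$, so Lemma~\ref{lem:gibbs} applies at all times.

By \eqref{eq:radial-drift}, the density of $u_v$ in the variable $s=\log|x|^2$ is proportional to $\omega_q(s)\exp(\overline we^s/4)$.
Since $q\ge\frac74$ for $s\ge-2\kappa t$, the half-line $s\ge-\kappa t$ carries at most the fraction $e^{-3\kappa t/4}$ of $\int_\R\omega_q$.
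With $\alpha=M/4\pi$, we conclude that
\begin{equation}\label{eq:reduction}
 \norm{\partial_s(p-T[q])}_{L^1(\R)}\le Ce^{-ct}.
\end{equation}
Lemma~\ref{lem:attract} now shows that $q(\cdot-\gamma(M)t,t)$ converges uniformly to a translate of $Q$.
By dominated convergence, the normalized weights $\omega_q$ converge in $L^1$ in the same moving frame.
Together with \eqref{eq:reduction}, this is the asserted $L^1$ convergence.

Lemma~\ref{lem:growth} with $\Lambda=1+\lambda^{-2}$ gives $N\le C\lambda^{-2}$, and so $[u]_{C^\theta}\le C\lambda^{-2-\theta}$.
Interpolation at scale $\lambda$ gives the uniform convergence.
\end{proof}

\section{The universal profile without symmetry}\label{sec:universal}

For finite measures on $\R^2$, let
\[
 \norm\nu_*:=\sup\Bigl\{\int\zeta\dd\nu:|\zeta|\le1,\ \operatorname{Lip}\zeta\le1\Bigr\},\qquad
 \delta(\nu):=\inf_{a,\lambda}\norm{\nu^{a,\lambda}-U_*}_*.
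\]
Given a small $\delta_0>0$, we call $(a,\lambda)$ a \emph{frame} for $\nu$ if $\norm{\nu^{a,\lambda}-U_*}_*\le2\delta_0$.
The function $\delta$ is $1$-Lipschitz in total variation.
If $\norm{U_*^{a,\lambda}-U_*}_*$ is small, then $(a,\lambda)$ is close to $(0,1)$.
Consequently, along a curve that is Lipschitz in total variation and satisfies $\delta\le\delta_0$, the frames change by a bounded amount in bounded time, uniformly in small $\delta_0$.
We write $\jy:=(1+|y|^2)^{1/2}$.

\begin{lemma}\label{lem:near}
If $\delta_0$ is small, every measure $\nu\ge0$ with $\norm{\nu-U_*}_*\le2\delta_0$ satisfies
\[
 \nu(B_{c_0|y|}(y))\le1\ \text{ for all }y,\qquad\norm{\jy^3e^{V_\nu}}_4\le C,\qquad\int e^{V_\nu}\ge c,
\]
with absolute constants.
On this set of measures, $\nu\mapsto e^{V_\nu}$ is continuous from the vague topology to $L^1(\R^2)$.
\end{lemma}

\begin{proof}
There are absolute constants $K,\sigma>0$ such that $\nu(B_K)\ge15\pi/2$, $\nu(\R^2\setminus B_K)\le1$, and every disk of radius $\sigma$ has mass at most $1$.
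This gives the first bound and, as in \eqref{eq:BM}, the local integral bounds.
For $|y|\ge2K$,
\[
 V_\nu(y)\le C-\frac{15}4\log|y|+\frac1{2\pi}\int_{|z|\ge K}\log_+\frac{|y|}{|y-z|}\dd\nu(z).
\]
By Jensen's inequality, the mean of $e^{4V_\nu}$ over $\{r<|y|<2r\}$ is at most $Cr^{-15}$.
This proves the weighted bound.
Vague convergence of $\nu$ implies convergence of $V_\nu$ in $L^1_{\rm loc}$, and Vitali's theorem gives the last assertion.
\end{proof}

Thus $\Gamma[\nu]:=Me^{V_\nu}/\int e^{V_\nu}$ is defined whenever $\delta(\nu)\le\delta_0$.
It commutes with translations, rotations, and dilations.
We now classify the ancient solutions of $\partial_\tau w=\Gamma[w]-w$ that stay near the bubbles.

\begin{proposition}\label{prop:rigidity}
There is $\delta_0>0$ with the following property.
Let $M\ge8\pi$, and let $w\in C((-\infty,0];L^1(\R^2))$ be nonnegative and satisfy
\begin{equation}\label{eq:ancient}
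 \delta(w(\tau))\le\delta_0,\qquad w(\tau)=\int_0^\infty e^{-\sigma}\Gamma[w(\tau-\sigma)]\dd\sigma\qquad\text{for all }\tau\le0.
\end{equation}
If $M=8\pi$, then $w$ is a fixed bubble.
If $M>8\pi$, there are $a\in\R^2$ and $\lambda_0>0$ such that $\Gamma[w(\tau)]=\lambda^{-2}U_M((\cdot-a)/\lambda)$ with $\lambda=\lambda_0e^{-\gamma(M)\tau/2}$.
\end{proposition}

\begin{proof}
Put $u:=\Gamma[w]$.
In this proof, $o(1)$ refers to $\delta_0\to0$ and is uniform in $\tau$.

\textit{Step 1. Uniform bounds.}
By Lemma~\ref{lem:near}, $\norm{u-U_*}_1=o(1)$ in a frame for $w(\tau)$.
Thus $\norm{\partial_\tau w}_*=o(1)$ in that frame.
The norms attached to frames at most one time unit apart are comparable.
It follows that $w$, and hence its frame, changes by $o(1)$ in unit time.
Seen from a frame at time $\tau$, a frame at time $\tau-\sigma$ therefore satisfies $|a|+\lambda+\lambda^{-1}\le Ce^{o(1)\sigma}$.
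By \eqref{eq:ancient}, polynomially weighted bounds for $u$ in its own frame pass to $w$.

In particular, $\norm{\jy^3w}_4\le C$.
This gives $V_w=-\frac M{2\pi}\log\jy+O(1)$ and $|\nabla V_w|\le C/\jy$.
We obtain, first for $u$ and then for $w$,
\begin{equation}\label{eq:decay}
 u+w+\jy(|\nabla u|+|\nabla w|)\le C\jy^{-4}.
\end{equation}
By the Arzel\`a--Ascoli theorem, $|u-U_*|+|w-U_*|\le o(1)\jy^{-3}$ in the frame.

\textit{Step 2. The linearized equation.}
Let $\mathcal H$ be the Hilbert space of all $z=-\Delta\psi$ with norm $\norm z:=\norm{\nabla\psi}_2<\infty$.
This norm is independent of the frame.
Define
\[
 \mathcal K(\tau)z:=u\Bigl(\psi-\frac1M\int u\psi\Bigr),\qquad
 \mathcal X(\tau):=\operatorname{span}\{\partial_1w,\ \partial_2w,\ \Div(yw)\}.
\]
We use the weighted Poincar\'e inequality $\inf_k\int\jy^{-3}|\psi-k|^2\le C\norm{\nabla\psi}_2^2$.
It shows that $\mathcal K$ is bounded, self-adjoint, and continuous in $\tau$.
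By Step~1, $\mathcal K$ and the three generators of $\mathcal X$ are $o(1)$-close to the corresponding objects for $u=w=U_*$.

Under stereographic projection, $U_*\dd y$ is twice the area form of the unit sphere.
For $u=w=U_*$, the eigenvalues of $\mathcal K$ are thus $2/(j(j+1))$ with $j\ge1$, and $\mathcal X$ is the eigenspace for $j=1$.
For small $\delta_0$ we conclude that
\begin{equation}\label{eq:gap}
 (\mathcal K(\tau)z,z)\le\tfrac12\norm z^2\quad\text{for all }z\perp\mathcal X(\tau).
\end{equation}

The generators of $\mathcal X$ solve $\partial_\tau z=\mathcal Kz-z$, by the invariances of $\Gamma$.
Let $z$ be any solution of this linear equation, and let $z^\perp$ be its component orthogonal to $\mathcal X(\tau)$.
At a given time we may subtract a solution lying in $\mathcal X$ so that $z=z^\perp$ there.
Then $\norm z^2$ touches $\norm{z^\perp}^2$ from above, and \eqref{eq:gap} gives
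\[
 \frac{\mathrm d}{\mathrm d\tau}\norm{z^\perp}^2\le-\norm{z^\perp}^2.
\]
If $z^\perp$ is bounded as $\tau\to-\infty$, it must vanish.
By uniqueness for the linear equation, $z$ is then a combination of the generators with constant coefficients.

\textit{Step 3. Symmetry and self-similarity.}
The angular derivative $y^\perp\cdot\nabla w$ and the time derivative $\partial_\tau w=u-w$ also solve the linear equation.
Modulo $\mathcal X$, the former does not depend on the choice of origin.
Both have zero integral, so \eqref{eq:decay} bounds their components orthogonal to $\mathcal X$.
By Step~2,
\[
 y^\perp\cdot\nabla w=b\cdot\nabla w+\beta\Div(yw)
\]
for constants $b$ and $\beta$.
Multiplying by $w$ and integrating gives $\beta=0$.
Thus $w$ is radial about a fixed point, which we take as the origin.
Since $\partial_\tau w$ is radial, Step~2 gives $\partial_\tau w=\frac\gamma2\Div(yw)$ for some constant $\gamma\in\R$.

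The mass functions of $u$ and $w$ now solve \eqref{eq:front}, and the derivation of \eqref{eq:speed} applies to them.
Hence $\gamma=0$ if $M=8\pi$, and $\gamma>0$ if $M>8\pi$.
Lemma~\ref{lem:front} and Proposition~\ref{prop:profile} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Fix $\delta_0$ as above.
For an unbounded solution with $8\pi<M<16\pi$, restrict $w(t)$ to a chart about $x_0$ and write $\delta(t):=\delta(w(t))$.
This function is $3M$-Lipschitz.
If $t$ is large and $\delta(t)\le\delta_0$, then \eqref{eq:collapse} and \eqref{eq:memory} force $|a|+\lambda$ to be small in every frame.
Lemma~\ref{lem:near} gives \eqref{eq:single}, so Lemma~\ref{lem:gibbs} applies at such times.

\textit{Step 1. Limit flows.}
Consider solutions $(u_n,w_n)$ of this kind, possibly all equal, with masses $M_n\to M\ge8\pi$.
Suppose that $\delta_n\le\delta_0$ on $[t_n-L_n,t_n]$, where $L_n\to\infty$.
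Suppose also that $t_n-L_n$ is so large that the exponentially small errors in Lemma~\ref{lem:gibbs} and its proof tend to zero.
Rescale by a frame at time $t_n$.

Along a subsequence, the rescaled $w_n(t_n+\tau)$ converge vaguely to some $w(\tau)$ for every $\tau\le0$, since they are uniformly Lipschitz in $\tau$.
Their frames remain in a compact set for bounded $\tau$.
By \eqref{eq:rescaled} and Lemmas~\ref{lem:gibbs} and~\ref{lem:near}, the rescaled $u_n(t_n+\tau_n)$ converge to $\Gamma[w(\tau)]$ in $L^1$ whenever $0\ge\tau_n\to\tau$.
By \eqref{eq:memory}, the rescaled $w_n$ also converge in $L^1$, and $w$ satisfies \eqref{eq:ancient}.

\textit{Step 2. Trapping near the bubbles.}
We claim that if $M-8\pi>0$ is small, every unbounded solution satisfies $\delta(t)\le\delta_0$ for all large $t$.
Otherwise there are solutions with $M_n\searrow8\pi$ and $\delta_n>\delta_0$ at arbitrarily large times.
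We may assume that their collapse points lie in one chart.
By \eqref{eq:energy-sup} and Theorem~\ref{thm:rate},
\[
 \limsup_{T\to\infty}\frac1T\int_0^TD_n\le C\gamma(M_n)=:\varepsilon_n^2\to0.
\]

For large $n$, we have $\delta_n(t)<\delta_0/2$ at all sufficiently late times with $D_n(t)\le\varepsilon_n$.
Indeed, if this failed, we could select states with $\delta\ge\delta_0/2$ and $D\to0$ whose two components converge to a Dirac mass of weight $8\pi$.
By Proposition~\ref{prop:quant}, suitable rescalings of them would converge to a bubble.
The bubble carries all the mass, so $\delta\to0$, which is impossible.

Thus $\{\delta_n\ge\delta_0/2\}$ has upper density at most $\varepsilon_n$.
By the Lipschitz bound, there are arbitrarily late intervals of length $L_n:=c/\varepsilon_n$ on which $\delta_n<\delta_0$.
Take a sufficiently late one, and let $t_n$ be the first time after it with $\delta_n(t_n)=\delta_0$.
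Step~1 gives a solution of \eqref{eq:ancient} with mass $8\pi$ and $\delta(w(0))=\delta_0$.
This contradicts Proposition~\ref{prop:rigidity} and proves the claim.

\textit{Step 3. Rate and profile.}
Fix an unbounded solution with $M-8\pi>0$ small.
By Step~2, we may apply Step~1 and Proposition~\ref{prop:rigidity} along every sequence $t_n\to\infty$.
Hence there are $a(t)\to x_0$ and $\lambda(t)\to0$ such that
\[
 \norm{u(t)-\lambda^{-2}U_M(d(\cdot,a)/\lambda)}_1\to0,\qquad
 \sup_{-1\le\tau\le0}\Bigl|\frac{\lambda(t+\tau)}{\lambda(t)}-e^{-\gamma(M)\tau/2}\Bigr|\to0.
\]
The second relation gives $t^{-1}\log\lambda(t)\to-\gamma(M)/2$.
It also shows that $\lambda^{-2}$ is comparable to a nondecreasing function.
By Lemma~\ref{lem:growth}, $N\le C\lambda^{-2}$ and $[u]_{C^\theta}\le C\lambda^{-2-\theta}$.
Interpolation at scale $\lambda$ gives the uniform convergence.
Since $\max U_M=1$, we have $\lambda^2\norm{u(t)}_\infty\to1$, and we may replace $\lambda(t)$ by $\norm{u(t)}_\infty^{-1/2}$.
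\end{proof}

\end{document}
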